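# Size Dependence of the 2D-3D Vortex Line Transition in Two-Layer Josephson Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how much current a moving flux line can sustain in a two-layer Josephson array biased through one layer. Yu and Stroud observed numerically that the line breaks, and argued that breaking disappears in large arrays for every nonzero interlayer coupling $\alpha$. We find instead that the breaking current saturates at order $\sqrt\alpha\,I_c$. In a continuum description it is $0.90\,\alpha NI_c$ for a small $N\times N$ array, and between 2 and 4 times $\sqrt{2\alpha}\,I_c$ for a large one. The critical coupling therefore stays nonzero as $N\to\infty$. On the lattice we prove bounds of the same order for arbitrary time dependence. One of them, for a line unaccompanied by other vortices, requires no approximation to the junction equations.

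## I. Introduction

In a flux transformer [1], current is fed into one superconducting layer and the voltage is measured on two. The primary and secondary voltages $V_p$ and $V_s$ agree as long as the pancake vortices of the two layers travel together as flux lines. They separate at a breaking current $I_{cd}$.

Yu and Stroud [2] simulated this transition in two $N\times N$ arrays, joined by junctions of critical current $\alpha I_c$ and pierced by one flux quantum. They estimated that the layers share the bias equally up to $\alpha NI_c$, so that a line forms when $\alpha>\alpha_c\approx0.2/N$. They drew two conclusions for large $N$: any $\alpha>0$ binds the moving pancakes, and the line then survives up to $I_c$.

Uprety and Domínguez [3] added Josephson coupling to Clem's model of the transformer, and Domínguez *et al.* [4] simulated the geometry at finite temperature. The dissociation of magnetically bound vortices has been treated in two-band superconductors [5,6]. Without pancakes, it is well known that current crosses between layers within a Josephson length of the contact, and that solitons enter above a threshold. This was found for long junctions [7] and later for bilayers [8,9]; in our units the threshold is $2\sqrt{2\alpha}$. That static, one-dimensional result does not fix $I_{cd}$. Moving pancakes themselves force the interlayer phase, drag one another through the shunts, and might stay bound after solitons have entered.

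In this paper we include these effects. We obtain $I_{cd}$ in closed form for small arrays and bound it from both sides for large ones. In the models we treat, both conclusions of Ref. [2] fail at weak coupling and hold above explicit values of $\alpha$. To our knowledge, no size-independent bounds on this transition have been given before.

## II. Model

Each layer has $N$ rows of grains along the current direction $y$, and period $M$ along $x$. Currents are in units of $I_c$ and times in units of $\hbar/2eRI_c$. Interlayer junctions have critical current $\alpha$ and conductance $g/R$. Reference [2] has $M=N$ and $g=1$, while a uniform $I_cR$ product gives $g=\alpha$. We write $\theta=\phi^p-\phi^s$ and $\sigma=\phi^p+\phi^s$. The Josephson length is $\lambda=(2\alpha)^{-1/2}$. We use three levels of description.

*Full model.* Subtracting the resistively shunted junction equations of the two layers gives

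$$(2g-\Delta)\dot\theta_i+\sum_jD_{ij}+2\alpha\sin\theta_i=Ib_i,\qquad D_{ij}=\sin\gamma^p_{ij}-\sin\gamma^s_{ij}.\tag{1}$$

Here $\Delta$ is the lattice Laplacian, and $b_i=\pm1$ on the source and drain rows and $0$ elsewhere. The gauge-invariant phase drops satisfy $\gamma^p_{ij}-\gamma^s_{ij}=\theta_i-\theta_j$ in any perpendicular field.

*Row model.* The pancakes of Ref. [2] stay in the central row of plaquettes. We take $N$ even and consider states that are mirror symmetric about that row. In a suitable gauge $\phi^\mu$ ($\mu=p,s$) is then odd in $y$, and on the source side it decreases by $\pi$ per period in $x$.

As in the Peierls–Nabarro model [10], we linearize the in-plane junctions that the pancakes do not cross. The crossed junctions and all interlayer junctions keep their sines. The lattice, its pinning, and all shunts are retained.

Label the rows on the source side $y=1,\dots,N/2$ from the center. Let $E$ project on row 1, and put $A=2E-\Delta$ on this half array. The central phase drops are $\gamma_\mu=2\phi^\mu(x,1)$. With $F(\gamma)=\gamma-\sin\gamma$, Kirchhoff's law becomes

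$$\begin{aligned}(A+2g)(\dot\theta+\theta)&=2g\theta-2\alpha\sin\theta+Es+Ib,\\ A(\dot\sigma+\sigma)&=E[F(\gamma_p)+F(\gamma_s)]+Ib,\end{aligned}\tag{2}$$

where $s=F(\gamma_p)-F(\gamma_s)=2(\theta-\cos\sigma\sin\theta)$ on row 1.

*Continuum model.* For $\lambda\gg1$ we treat the pancakes as rigid objects at positions $X_\mu$. We measure lengths in units of $\lambda$ and times in units of $\lambda^2$, and put $L=N/2\lambda$, $W=M/\lambda$, $h=\lambda I$. On $0<y<L$,

$$\nabla^2\sigma=0,\qquad 2g\theta_t=\nabla^2\theta-\sin\theta,\qquad \sigma_y=\theta_y=h\ \text{ at }y=L.\tag{3}$$

On $y=0$ we set $\phi^\mu=\Gamma(x-X_\mu)$ with $\Gamma'=-\pi\rho$. The core profile $\rho$ is smooth, even, nonnegative and $W$-periodic, with unit integral per period. Writing $\rho_\mu=\rho(x-X_\mu)$, each pancake obeys

$$\dot X_\mu=U(J_\mu),\qquad J_\mu=\int_0^W\rho_\mu\,\phi^\mu_y(x,0)\,dx.\tag{4}$$

The continuous odd function $U$ represents pinning and in-plane drag. It vanishes for $|J|\le\lambda I_d$, where $I_d\approx0.1$ is the single-layer depinning current [11]. Beyond that it increases strictly, with $U(J)\le J/\pi$. The usual law $\pi U=(J^2-\lambda^2I_d^2)^{1/2}$ for a viscous vortex in a sinusoidal potential [12] is an example.

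The last two models are approximations to the first. Each result below is derived within the model named for it.

## III. $I$–$\langle V\rangle$ Characteristics

This section uses the continuum model, with $M\le N$. A *steady line* is a solution that translates at a speed $v>0$ with constant lag $d=X_p-X_s$. It has $V_p=V_s$ and $J_p=J_s$. We define $I_{cd}$ as the supremum of the currents at which one exists. There are three results.

(i) For small arrays ($L\ll1$), point pancakes, and negligible interlayer shunt current,

$$I_{cd}=\alpha\Big[N-\frac{1-\ln2}{\pi}M\Big],\tag{5}$$

provided this exceeds $2I_d$. The relative error is $o(L^2)+O(e^{-2\pi N/M})$.

(ii) Let $L>\pi$, and define $k$ by $L=2K(k)$, where $K$ is the complete elliptic integral. For every $g$, a steady line exists whenever

$$2I_d<I\le2k\sqrt{2\alpha}.\tag{6}$$

For large $L$, $k\simeq1-8e^{-L}$.

(iii) For $L\ge5/2$ and $g\le1$, every steady line has

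$$2I_d<I<4\sqrt{2\alpha}.\tag{7}$$

This holds however many solitons have entered. For $g=0$, the factor 4 can be replaced by 3.

*Two identities.* In the moving frame,

$$\nabla^2\theta+\beta\theta_x=\sin\theta,\qquad\beta=2gv.\tag{8}$$

The integral $\int(\sigma_x\sigma_y+\theta_x\theta_y)\,dx$ equals $-2\pi(J_p+J_s)$ at $y=0$ and $-2\pi h$ at $y=L$. Its $y$ derivative is $-\beta\int\theta_x^2\,dx$. Hence

$$J_p+J_s=h-\frac{\beta}{2\pi}\iint\theta_x^2.\tag{9}$$

A steady line therefore has $J_\mu\le h/2$. This gives $I>2I_d$ and $\beta\le gh/\pi$.

For the difference, write $\theta=f+w$. Here $f=\theta$ on $y=0$, and its Fourier components there obey $\partial_yf_q=-\kappa_qf_q$ with $\kappa_0=0$. Let $\bar\rho=(\rho_p+\rho_s)/2$. Then

$$J_p-J_s=\int\bar\rho\,\theta_y\,dx+\tfrac12\int(\rho_p-\rho_s)\,\sigma_y\,dx.$$

On $y=0$ we have $\theta_x=-\pi(\rho_p-\rho_s)$ and $\sigma_x=-\pi(\rho_p+\rho_s)$. For $q\ne0$ we also have $\partial_y\sigma_q=-q\tanh(qL)\,\sigma_q$. Inserting the Fourier series gives

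$$J_p-J_s=\int\bar\rho\,w_y\,dx-\frac{2\pi}{W}\sum_{q>0}\hat\rho_q^2\Big[\frac{\mathrm{Re}\,\kappa_q}{q}-\tanh qL\Big]\sin qd,\tag{10}$$

where $q$ runs over multiples of $2\pi/W$ and $\hat\rho_q=\int\rho\cos qx\,dx$ lies in $[-1,1]$.

*Derivation of (i).* Set $\beta=0$, and take $f$ harmonic with $f_y=0$ at $y=L$. The sum in Eq. (10) then vanishes. Let $P\ge0$ be harmonic, with $P=\bar\rho$ at $y=0$ and $P_y=0$ at $y=L$. Green's identity turns $J_p=J_s$ into

$$h=\iint P\sin(f+w).\tag{11}$$

Since $\int P\,dx=1$, we get $h\le L$. Thus the estimate $\alpha N$ of Ref. [2] is an upper bound when $g=0$.

The remainder solves $\nabla^2w=\sin(f+w)$, with $w=0$ at $y=0$ and $w_y=h$ at $y=L$. Together with Eq. (11), this is a contraction in the maximum norm when $L^2<2/3$. There is then one solution for each $d$, with $|w|\le3L^2/2$, and to leading order we may drop $w$.

Put $\xi=2\pi x/W$, $Y=2\pi y/W$ and $\delta=\pi d/W$, with the pancakes at $\xi=\pm\delta$. The contact is at $Y_L=\pi N/M$. We need only $0<\delta<\pi$ modulo $2\pi$, since otherwise $\sin f\le0$. On a half-infinite cylinder,

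$$re^{if}=\cosh(Y+i\delta)-\cos\xi,\qquad WP=\partial_Y\ln r,\qquad\sin f=\frac{\sin\delta\,\sinh Y}{r}.$$

The condition at $Y_L$ changes $f$ and $WP$ by terms of order $e^{Y-2Y_L}$ with zero mean in $\xi$. These multiply $\xi$-dependent terms of order $e^{-Y}$, so their relative effect is $O(e^{-2Y_L})$. To this accuracy,

$$h=-\frac{W\sin\delta}{2\pi}\int_0^{Y_L}dY\,\sinh Y\;\partial_Y\!\int_{-\pi}^{\pi}\frac{d\xi}{2\pi r}.$$

Now substitute

$$\tan\frac\xi2=\Big(\frac{\cosh Y-\cos\delta}{\cosh Y+\cos\delta}\Big)^{1/2}\tan\frac\omega2 .$$

This gives $d\xi/r=d\omega/\sqrt{S^2+c^2}$, with $S=\sinh Y$ and $c=\sin\delta\,|\cos\omega|$. The $Y$ integral becomes elementary:

$$\int_0^{\sinh Y_L}\frac{S^2\,dS}{(S^2+c^2)^{3/2}}=Y_L-1-\ln c+O(e^{-2Y_L}).$$

The mean of $\ln|\cos\omega|$ is $-\ln2$. The bias and the lag are therefore related by

$$I=\alpha\sin\delta\,\Big[N+\frac M\pi\Big(\ln\frac2{\sin\delta}-1\Big)\Big].\tag{12}$$

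For $M\le N$ this increases with $\sin\delta$. The line breaks when the lag reaches half a period, which gives Eq. (5).

At that lag, a shift by $W/2$ sends $f$ to $\pi-f$ and leaves $P$ and the leading part of $w$ unchanged. The first correction, $\iint Pw\cos f$, therefore vanishes.

*Proof of (ii).* The pendulum equation $\Theta''=\sin\Theta$ has a solution with

$$0<\Theta\le\pi,\qquad\Theta(0)=\Theta(L)=\pi,\qquad-\Theta'(0)=\Theta'(L)=2k\ge h.$$

Fix $X_s=0$. Consider the triples $(\theta,d,v)$ with $\theta$ continuous, $0\le\theta\le\Theta$, $0\le d\le W$ and $0\le v\le U(h/2)$. Map $\theta$ to the solution $\tilde\theta$ of

$$(1-\nabla^2-\beta\partial_x)\tilde\theta=\theta-\sin\theta$$

with the boundary conditions for lag $d$. The data on $y=0$ lie in $[0,\pi]$, and $\theta-\sin\theta$ is increasing. The maximum principle [13] thus gives $0\le\tilde\theta\le\Theta$.

Compute $J_\mu$ from $\tilde\theta$. Map $d$ to $d+J_p-J_s$ and $v$ to $U[(J_p+J_s)/2]$, truncating each to its interval. The whole map is continuous and compact by elliptic regularity, so it has a fixed point by Schauder's theorem.

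At $d=0$ or $d=W$ we have $J_p-J_s=\int\rho\,\theta_y\,dx$. At $d=0$ this is positive by Hopf's lemma. At $d=W$ it is at most $-2k$, because $\theta$ touches $\Theta$ along $y=0$. The fixed point therefore has $0<d<W$ and $J_p=J_s$.

If $v$ were zero, Eq. (9) would give $J_\mu=h/2>\lambda I_d$, a contradiction. So $v>0$. Since $J_\mu\le h/2$, the truncation is inactive and $v=U(J_\mu)$.

*Proof of (iii).* Suppose $h\ge3$. For any lag, the values of $\theta$ on $y=0$ lie in $[n\pi,(n+1)\pi]$ for some integer $n$. Let $u(y)$ be the rotating solution of $u''=\sin u$ with

$$u(0)=n\pi,\qquad u'=\sqrt{h^2-4\cos^2(u/2)}\le h.$$

It gains $2\pi$ over the distance $\ell=(4/h)K(2/h)$, and $\ell<2.42<L$.

We first show that $\theta\ge u$, by the sliding method [14]. For large $a$, $u(y-a)<\theta$ everywhere. Decrease $a$, and suppose that a first contact occurs at some $a>0$. It cannot be on $y=0$, where $u(-a)<n\pi$. The strong maximum principle excludes the interior. On $y=L$, Hopf's lemma would require $h<u'$, which is false. Hence $\theta\ge u$, and in particular $\theta(x,\ell)\ge(n+2)\pi$.

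Now let $f$ be the bounded solution of $\nabla^2f+\beta f_x=0$ on all of $y>0$, so that $\kappa_q=\sqrt{q^2-i\beta q}$. Since $f\le(n+1)\pi$, the remainder satisfies

$$\nabla^2w+\beta w_x\le1,\qquad w(x,0)=0,\qquad w(x,\ell)\ge\pi.$$

The maximum principle gives $w\ge\pi y/\ell-y(\ell-y)/2$. Hence $w_y(x,0)\ge\pi/\ell-\ell/2$.

It remains to bound the sum in Eq. (10), which contains the drag through the shunts. Put $\beta/q=\sinh2\eta$, so that $\mathrm{Re}\,\kappa_q/q=\cosh\eta$. This decreases with $q$, and therefore

$$\frac{2\pi}W\sum_{q>0}(\cosh\eta-1)\le\int_0^\infty(\cosh\eta-1)\,dq=\frac\beta2\int_0^\infty\frac{d\eta}{\cosh\eta}=\frac{\pi\beta}4\le\frac{gh}4.$$

With $z=2\pi N/M\ge2\pi$, the rest is

$$\frac{2\pi}W\sum_{q>0}(1-\tanh qL)\le\frac{z}{L(e^z-1)}<0.005.$$

A steady line thus requires

$$\frac\pi\ell-\frac\ell2\le\frac{gh}4+0.005.\tag{13}$$

The left side divided by $h$ is $\pi/4K-2K/h^2$, with $K=K(2/h)$, and this increases with $h$. Using $K(1/2)=1.6858$, the left side exceeds $0.255h$ for all $h\ge4$, which violates Eq. (13) when $g\le1$. Using $K(2/3)=1.8097$, it exceeds $0.09$ for all $h\ge3$, which violates Eq. (13) when $g=0$. This proves (iii).

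## IV. Time-Dependent Behavior

On the lattice the pancakes hop, their cores deform, and solitons may be pinned. We now show that the scale $\sqrt\alpha$ survives, with no assumption that the motion is steady or periodic.

*A bound for the full model.* Take any solution of Eq. (1) with $|\theta_i(t)|\le B$, for some $B\ge\pi$. The field and $g$ are arbitrary, and $\alpha,I\le1$.

Call a site a defect if $|\theta_i|>\pi$. Call a bond a defect unless $\gamma^p_{ij}$ and $\gamma^s_{ij}$ lie within $\pi/2$ of the same multiple of $2\pi$. Defects mark vortex cores and Josephson vortices. If $\bar n$ is their time-averaged number, then

$$ZI^2\le2\pi I+\frac{4(B+1)\bar n}{M},\qquad Z=\sqrt{1+\frac2\alpha}\,\tanh\frac{\nu N}2-1,\tag{14}$$

where $\cosh\nu=1+\alpha$.

By a *bare* flux line we mean a state whose defects are confined near the line, so that $B$ stays fixed and $\bar n/M\to0$ as the array grows. In this limit Eq. (14) gives

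$$I\le\pi\big(\alpha+\sqrt{\alpha^2+2\alpha}\,\big)\simeq\pi\sqrt{2\alpha}.\tag{15}$$

To prove Eq. (14), multiply Eq. (1) by $\theta_i$, sum over sites, and average over time, along a subsequence if necessary. The shunt terms are the derivative of a bounded quadratic form and drop out:

$$\sum_{\rm bonds}\langle D_{ij}(\theta_i-\theta_j)\rangle+2\alpha\sum_i\langle\theta_i\sin\theta_i\rangle=I\sum_ib_i\langle\theta_i\rangle.$$

Away from defects, $D_{ij}(\theta_i-\theta_j)\ge D_{ij}^2$, $\theta_i\sin\theta_i\ge\sin^2\theta_i$, and $b_i\theta_i\le\pi|b_i|$. Each defect changes the resulting inequality by at most $4(B+1)$.

Number the rows $1,\dots,N$ from the source. Let $D_y$ be the average of $D_{ij}$, over $x$ and $t$, between rows $y$ and $y+1$, and put $D_0=D_N=I$. By Eq. (1), the average of $2\alpha\sin\theta$ in row $y$ is $D_{y-1}-D_y$. A mean square is at least the squared mean, so

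$$\sum_{y=1}^{N-1}D_y^2+\frac1{2\alpha}\sum_{y=1}^N(D_{y-1}-D_y)^2\le2\pi I+\frac{4(B+1)\bar n}M.$$

The left side is smallest for $D_y=I\cosh[\nu(y-N/2)]/\cosh(\nu N/2)$. Its value there is $I(I-D_1)/\alpha=ZI^2$, which proves Eq. (14).

*Locking in the row model.* Let $g\ge\alpha$, which includes the parameters of Ref. [2]. Suppose $0\le I<\pi$ and

$$I\tan(I/2)<4\alpha.\tag{16}$$

Then, for all sufficiently large $N$ and every $M$, every solution has $\langle V_p\rangle=\langle V_s\rangle$. For small $\alpha$ the condition is $I<2\sqrt{2\alpha}$, as in Eq. (6).

To see this, regard $\sigma(t)$ as a given function in Eq. (2). The right side of the $\theta$ equation is nondecreasing in $\theta$, and $G=(A+2g)^{-1}$ has positive entries. That equation therefore preserves the order of solutions, as in the no-passing rule for driven elastic media [15]. Moreover, $\sigma$ drops out wherever $\theta$ on row 1 is a multiple of $\pi$. We can thus build barriers without knowing how the pancakes move.

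The function $\theta=0$ is a lower barrier. For an upper one, minimize

$$\sum_y\big[\tfrac12(\Theta_{y+1}-\Theta_y)^2+2\alpha(1-\cos\Theta_y)\big]$$

over $0\le\Theta_y\le\pi$, with $\Theta_1=\Theta_{N/2}=\pi$. Because $0$ and $\pi$ are equilibria, the constraints exert no force, and in the interior

$$\Theta_{y+1}-2\Theta_y+\Theta_{y-1}=2\alpha\sin\Theta_y.\tag{17}$$

At $\theta=\Theta$, Eq. (2) gives $\dot\theta=G(\Delta\Theta-2\alpha\sin\Theta+Ib)$. This is nonpositive if $I\le\pi-\Theta_{N/2-1}$.

Any initial state lies between $-2\pi m$ and $\Theta+2\pi m$ for some integer $m$, and it then stays there. So $\theta$ is bounded and the mean voltages are equal.

It remains to evaluate the threshold. As $N\to\infty$, the profile seen from the contact converges along subsequences to a solution $\psi_0=\pi,\psi_1,\dots$ of Eq. (17). It is convex and has finite energy, so it decreases to zero.

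Put $p_j=\psi_j-\psi_{j+1}$, so that $p_{j-1}-p_j=2\alpha\sin\psi_j$. Multiplying by $p_{j-1}+p_j$ and summing gives

$$p_0^2=2\alpha\sum_{j\ge0}p_j(\sin\psi_j+\sin\psi_{j+1})=2\alpha\sum_{j\ge0}p_j\cot\frac{p_j}2\,(\cos\psi_{j+1}-\cos\psi_j).$$

Since $p_j\le p_0$, the right side is at least $4\alpha p_0\cot(p_0/2)$. The limiting threshold therefore obeys $p_0\tan(p_0/2)\ge4\alpha$, which proves the claim.

*Breaking in the row model.* Let $g=\alpha$ and $\epsilon=\sqrt{2\alpha}$. There is an $\alpha_0>0$, independent of $M$ and $N$, such that no moving flux line exists when $\alpha<\alpha_0$ and

$$I\ge14\sqrt{2\alpha}.\tag{18}$$

Here a moving flux line is any solution with $\theta$ bounded in time, positive mean velocity, and one pancake per layer. The last condition means that the integer nearest to $\gamma_\mu(x)/2\pi$ has one unit step per period. It implies $\max_xs-\min_xs\le6\pi$. Any number of solitons is allowed.

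The proof has three steps.

First, we need a lattice analog of the rotating pendulum. With $P_y=(u_y-u_{y-1})/\epsilon$, Eq. (17) for a sequence $u$ is the standard map $P'=P+\epsilon\sin u$, $u'=u+\epsilon P'$.

Moser's small-twist theorem [16] applies to analytic, exact area-preserving maps of an annulus of the form

$$(\chi,a)\mapsto\big(\chi+\epsilon\,\Omega(a)+O(\epsilon^2),\ a+O(\epsilon^2)\big),\qquad\Omega'\ne0.$$

For small $\epsilon$ it gives invariant curves around the annulus, close to $a=\text{const}$. Our map has this form in the action-angle variables of the rotating pendulum. For $\alpha<\alpha_0$ it therefore has an invariant curve in $13<P<14$. The orbits on this curve form a continuous family of solutions of Eq. (17), of any length, with arbitrary $u_1$ and all increments between $13\epsilon$ and $14\epsilon$. These are the sliding states of Ref. [17].

Second, suppose that a moving line exists. Let $n$ be the largest integer such that $\theta(x,1)\ge n\pi$ for all $x$ at all late times. This inequality is equivalent to $s\ge2\pi n$. Define the order-preserving map

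$$T(u)=G\,[2gu-2\alpha\sin u+2\pi nE\mathbf 1+Ib].$$

By Eq. (2), the function $\theta_-(y)=\liminf_{t\to\infty}\min_x\theta$ satisfies $\theta_-\ge T(\theta_-)$.

For a sliding state, $(A+2g)[T(u)-u]$ vanishes in the interior. On row 1 it equals $u_1-u_0-2(u_1-n\pi)$. On the last row it equals $I-(u_{N/2+1}-u_{N/2})$, which is positive. Hence $T(u)>u$ as long as $u_1\le n\pi+13\epsilon/2$.

Raise $u_1$ from $-\infty$ to this value. A first contact with $\theta_-$ is impossible, since $u\le\theta_-$ implies $\theta_-\ge T(\theta_-)\ge T(u)>u$. So $\theta\ge u$ at late times, and Eq. (2) gives

$$\dot\theta+\theta\ge u+GE(s-2\pi n).\tag{19}$$

Third, we compare the forces on the two pancakes. Let $Q=2EA^{-1}E$ and $Q_g=2EGE$. Both are convolutions along the row, with even kernels and $0\le Q_g\le Q$ entrywise. Since $A\mathbf 1=2E\mathbf 1$, the kernel of $Q$ has unit sum.

Let $\zeta<1$ solve $\zeta+1/\zeta=2+2g$. Applying $A+2g$ to the function $2\zeta^y/(1+\zeta)$ gives at most $2E\mathbf 1$, so the kernel of $Q_g$ has sum at least $2\zeta/(1+\zeta)$. The kernel of $Q-Q_g$ thus has sum at most

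$$\frac{1-\zeta}{1+\zeta}=\sqrt{\frac g{2+g}}\le\frac\epsilon2 .$$

Define effective currents $j_\mu(x,t)$ by

$$\dot\gamma_\mu=-\gamma_\mu+QF(\gamma_\mu)+j_\mu.\tag{20}$$

The $\sigma$ equation gives $j_p+j_s=I$. Equation (19) gives

$$j_p-j_s\ge13\epsilon-(Q-Q_g)(s-2\pi n).$$

Whenever $\min_x\theta(x,1)\le(n+1)\pi$, we have $s-2\pi n\le8\pi$. At such times $j_p-j_s\ge\epsilon'$, where $\epsilon'=(13-4\pi)\epsilon>0$.

Suppose that $\min_x\theta(x,1)=(n+1)\pi$ at a late time. Then Eq. (20) gives $\dot\theta>0$ at every minimizing site. The minimum could never again fall below $(n+1)\pi$, contrary to the choice of $n$. It therefore stays below that value, and at all late times

$$j_s\le\frac{I-\epsilon'}2,\qquad j_p\ge\frac{I+\epsilon'}2 .$$

Equation (20) also preserves order. Let $\gamma_*$ solve it with the constant current $(I-\epsilon')/2$, starting above $\gamma_s$. Its speed is bounded, $|\dot\gamma_*|\le C$, because $1-Q$ annihilates linear functions of $x$ and damps all nonzero Fourier modes.

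Put $a=1+\epsilon'/C$. Then $\gamma_*(at)$ is a subsolution for the current $(I+\epsilon')/2$, so

$$\gamma_p(t)\ge\gamma_*(at)-\text{const}\ge\gamma_s(at)-\text{const}.$$

Since $a>1$, the two pancakes cannot have the same positive mean velocity. This contradiction proves Eq. (18).

## V. Discussion and Conclusions

Equation (5) can be compared with the simulations of Ref. [2] without fitting. The critical coupling follows from $I_{cd}=2I_d$ with $I_d=0.1$.

| Quantity | Eq. (5) | Ref. [2] |
|---|---|---|
| $I_{cd}$ for $N=10$, $\alpha=0.04$ | 0.361 | 0.36 |
| $\alpha_c$ for $N=10$ | 0.022 | 0.02–0.03 |
| $\alpha_c$ for $N=19$ | 0.012 | 0.01–0.02 |

These arrays have $g=1$ and $L$ between 1 and 1.5, so the closeness of the first entry is partly fortuitous. The continuum model also places the depinning of the line at $0.20$, against the reported $0.17$. Both arrays are only two or three Josephson lengths long, so they could not have shown the saturation.

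For fixed $\alpha$ and large $N$, Eqs. (6) and (7) replace the two conclusions of Ref. [2]. First, a steady line exists if $\alpha>I_d^2/2\approx0.005$, but at no current if $\alpha\le I_d^2/8\approx0.001$. Second, it survives up to $I_c$ if $\alpha>1/8$, but not if $\alpha<1/32$. The last two numbers are only indicative for real arrays, since linearizing the in-plane junctions is crude near $I_c$.

A direct test would be $N=100$ and $\alpha=0.01$. The continuum model gives $0.28\le I_{cd}\le0.57$, whereas the earlier argument gives no breaking below $I_c$.

Several questions remain open. In the full model we have proved only Eq. (14), which excludes a bare line but not voltage locking in the presence of many solitons. That possibility is excluded in the continuum model for steady motion with $g\le1$, and in the row model for arbitrary motion with $g=\alpha<\alpha_0$. We have not determined $\alpha_0$ or the sharp constant between 2 and 4. It would also be of interest to extend the bounds to several rows of vortices and to finite temperature.

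## References

1. I. Giaever, Phys. Rev. Lett. **15**, 825 (1965).
2. W. Yu and D. Stroud, arXiv:cond-mat/9409120.
3. K. K. Uprety and D. Domínguez, Phys. Rev. B **51**, 5955 (1995).
4. D. Domínguez, N. Grønbech-Jensen, A. R. Bishop, and S. R. Shenoy, Phys. Rev. Lett. **75**, 717 (1995).
5. S.-Z. Lin and L. N. Bulaevskii, Phys. Rev. Lett. **110**, 087003 (2013).
6. A. O. Pokusinskyi and O. V. Dobrovolskiy, arXiv:2503.23581.
7. R. A. Ferrell and R. E. Prange, Phys. Rev. Lett. **10**, 479 (1963); C. S. Owen and D. J. Scalapino, Phys. Rev. **164**, 538 (1967).
8. A. Gurevich and V. M. Vinokur, arXiv:cond-mat/0609097; A. Gurevich, arXiv:1807.04891, Appendix E.
9. D. V. Fil and S. I. Shevchenko, arXiv:cond-mat/0612292.
10. R. Peierls, Proc. Phys. Soc. **52**, 34 (1940); F. R. N. Nabarro, *ibid.* **59**, 256 (1947).
11. C. J. Lobb, D. W. Abraham, and M. Tinkham, Phys. Rev. B **27**, 150 (1983).
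12. M. S. Rzchowski, S. P. Benz, M. Tinkham, and C. J. Lobb, Phys. Rev. B **42**, 2041 (1990).
13. M. H. Protter and H. F. Weinberger, *Maximum Principles in Differential Equations* (Prentice-Hall, 1967).
14. H. Berestycki and L. Nirenberg, Bol. Soc. Bras. Mat. **22**, 1 (1991).
15. A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992); C. Baesens and R. S. MacKay, Nonlinearity **11**, 949 (1998).
16. J. Moser, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962).
17. M. Peyrard and S. Aubry, J. Phys. C **16**, 1593 (1983).
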